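\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{{\bm{m}}}
\newcommand{\x}{{\bm{x}}}
\newcommand{\y}{{\bm{y}}}
\newcommand{\p}{{\bm{p}}}
\newcommand{\bv}{{\bm{v}}}
\newcommand{\bw}{{\bm{w}}}
\newcommand{\bt}{{\bm{t}}}
\newcommand{\be}{{\bm{e}}}
\newcommand{\hstar}{h^\ast}
\newcommand{\Ehr}{\operatorname{Ehr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}

\title[Superadditivity for boundary $\hstar$-polynomials]{Superadditivity for boundary $\hstar$-polynomials\\ of rational polytopes}
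\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ehrhart series of a rational $d$-polytope $P$ with denominator $q$ and codegree $\ell$ has the form $\frac{a(z)+z^\ell b(z)}{(1-z^\ell)(1-z^q)^d}$, where $a(z)$ is the $\hstar$-polynomial of the boundary of $P$. By work of Betke--McMullen (1985), Stapledon (2009), Beck--Braun--Vindas-Mel\'endez (2022), and Bajo--Beck (2023), $a(z)$ and $b(z)$ are palindromic with nonnegative coefficients. We prove that, for every $P$, the coefficients of both $a(z)$ and $a(z)+z^\ell b(z)$ satisfy $p_1+\dots+p_i\le p_{j+1}+\dots+p_{j+i}$ whenever $i+j<qd$, and we give companion inequalities for $b(z)$. Inequalities of this form were known for $\hstar$-polynomials of spanning lattice polytopes. We obtain lower bound theorems for all rational polytopes and sharpen a family of inequalities of Stapledon. For boundaries of lattice polytopes, our list accounts for all balanced inequalities when $d\le 8$, but not when $d$ is large. We also disprove two inequalities conjectured by Stapledon in dimension~$7$.
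\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P\subset\R^d$ be a rational polytope of dimension $d\ge1$. Its \emph{denominator} $q$ is the least positive integer for which $qP$ has integral vertices, and its \emph{codegree} $\ell$ is the least positive integer for which the interior of $\ell P$ meets $\Z^d$. Following Ehrhart~\cite{ehrhart}, one records the lattice points in the dilates of $P$ and of $\partial P$ in the series
\[
\Ehr_P(z):=1+\sum_{n\ge1}|nP\cap\Z^d|\,z^n=\frac{\hstar_P(z)}{(1-z^q)^{d+1}}\,,
\qquad
1+\sum_{n\ge1}|n\,\partial P\cap\Z^d|\,z^n=\frac{\hstar_{\partial P}(z)}{(1-z^q)^{d}}\,.
\]
The numerators are the \emph{$\hstar$-polynomials} of $P$ and of $\partial P$. Our starting point is the main theorem of Bajo and Beck~\cite{bajobeck}.

\begin{thm}\label{thm:known}
Let $a(z):=\hstar_{\partial P}(z)$. Then
\[
c(z):=\frac{1+z+\dots+z^{\ell-1}}{1+z+\dots+z^{q-1}}\,\hstar_P(z)=a(z)+z^\ell\,b(z)\,,
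\]
where the polynomials $a(z)=z^{qd}a(\frac1z)$ and $b(z)=z^{qd-\ell}b(\frac1z)$ have nonnegative integer coefficients.
\end{thm}

The decomposition is due to Betke--McMullen~\cite{betkemcmullen} for $q=\ell=1$, to Stapledon~\cite{stapledondelta} for $q=1$, and to Beck--Braun--Vindas-Mel\'endez~\cite{bbv} in general. Bajo and Beck identified $a(z)$ and gave a proof by half-open triangulations. Juhnke and Schlie~\cite{juhnkeschlie} recently extended it to weighted counting. For general $P$ with $q>1$, we know of no linear inequalities for $a(z)$ and $b(z)$ in the literature beyond nonnegativity.

Our main goal is to show that much more holds, with no assumption on $P$. We write $p_i$ for the coefficient of $z^i$ in a polynomial $p(z)$, and we call $p(z)$ \emph{superadditive below $n$} if
\begin{equation}\label{eq:superadd}
p_1+\dots+p_i\le p_{j+1}+\dots+p_{j+i}\qquad\text{for all $i,j\ge1$ with $i+j<n$.}
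\end{equation}

\begin{thm}\label{thm:main}
Let $P$ be a rational $d$-polytope with denominator $q$ and codegree $\ell$.
\begin{enumerate}[{\rm (a)}]
\item The polynomial $a(z)=\hstar_{\partial P}(z)$ is superadditive below $qd$.
\item For all $i,j\ge0$ with $i+j<qd-\ell$,
\[
b_0+\dots+b_i\le b_{j+1}+\dots+b_{j+2i+\ell}\,.
\]
\item The polynomial $c(z)=a(z)+z^\ell\,b(z)$ is superadditive below $qd$.
\end{enumerate}
\end{thm}

The bound $qd$ cannot be raised, as one sees from the cross-polytope, for which $a(z)=c(z)=(1+z)^d$. For no value of $i$ can the last summand in (b) be dropped (Example~\ref{ex:window}). The smallest values of $i$ already extend the lower bound theorems of Hibi~\cite{hibi} and Stapledon~\cite[Theorem~2.14]{stapledondelta} to all rational polytopes, and they refine \cite[Corollary~1.2]{bajobeck}.

\begin{cor}\label{cor:lbt}
Let $I$ be the number of interior lattice points of $\ell P$.
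\begin{enumerate}[{\rm (1)}]
\item We have $a_1\le a_j$ and $c_1\le c_j$ for $1\le j<qd$. In particular, $a_0,\dots,a_{qd}$ are all positive as soon as $\partial P$ contains a lattice point.
\item Any $\ell$ consecutive terms of $b_1,\dots,b_{qd-1}$ have sum at least $I-1$.
\item If $P$ is a lattice polytope with Ehrhart polynomial $k_dn^d+k_{d-1}n^{d-1}+\dots+k_0$, then
\[
\frac{\ell\,d}{2}\,k_d\ \ge\ k_{d-1}+\frac{\lceil d/\ell\rceil\,(I-1)}{2\,(d-1)!}\,.
\]
\end{enumerate}
\end{cor}

The inequalities \eqref{eq:superadd} come from the uniform position principle for projective curves~\cite{harris}. Stanley~\cite{stanley} showed that $\hstar_P(z)$ is superadditive below its degree if $P$ is a lattice polytope with the integer decomposition property. Hofscheier, Katth\"an, and Nill~\cite{hkn} extended this to \emph{spanning} lattice polytopes (those whose lattice points affinely generate $\Z^d$) and observed that it fails in general. By Theorem~\ref{thm:main}(c), it does hold for every lattice polytope with an interior lattice point. Our second theorem contains both statements.

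\begin{thm}\label{thm:hstar}
Let $P$ be a rational $d$-polytope with denominator $q$. Let $\tilde s$ be the degree of the $\hstar$-polynomial of $qP$, computed in the affine lattice generated by $qP\cap\Z^d$. Then $\hstar_P(z)$ is superadditive below $q\tilde s$.
\end{thm}

For $q=1$, the inequalities with $i=1$ are \cite[Corollary~1.6]{hkn}.

The work closest to Theorem~\ref{thm:main} is that of Stapledon~\cite{stapledonadditive}.\footnote{We use the numbering of the arXiv versions of \cite{hkn} and \cite{stapledonadditive}.} He had the idea of applying the Kemperman--Scherk addition theorem to the finite group attached to each simplex of a lattice triangulation, and then summing over the simplices. For $q=1$ this yields an infinite family of inequalities for $a(z)$, which includes the cases $(i,j)=(2,2)$ and $(2,3)$ of Theorem~\ref{thm:main}(a). Part (a) implies the whole family (Remark~\ref{rmk:stapledon}). For instance, his inequalities
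\[
2a_1+a_2+a_3\le a_4+a_5+2a_6\qquad\text{and}\qquad \tfrac43a_1+a_2\le a_5+a_6+\tfrac13a_7
\]
improve to $a_1+a_2+a_3\le a_4+a_5+a_6$ and $a_1+a_2\le a_5+a_6$. For $q=\ell=1$, \cite[Theorems~1.12 and~1.17]{stapledonadditive} also give inequalities that involve $b(z)$. These include some cases of (b) and (c), and we do not claim to recover all of them. We also mention that $a(z)$ is unimodal under the integer decomposition property~\cite{app}, though not in general~\cite{payne}.

We avoid the loss incurred in summing over simplices by applying one addition theorem to the whole triangulation. The plan is to
\begin{itemize}
\item turn the lattice points in the half-open parallelepipeds of~\cite{bajobeck} into a basis of a commutative algebra over a field $K$ of rational functions;
\item show that the basis elements of height less than $qd$ span a space that contains no subalgebra other than $K$;
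\item apply a linear version of the Kemperman--Scherk theorem.
\end{itemize}

It is natural to ask whether anything is missing. A linear inequality $\sum_{j=0}^d\gamma_ja_j\ge0$ is \emph{balanced} if $\sum_j\gamma_j=0$.

\begin{thm}\label{thm:complete}
For $d\le8$, every balanced inequality that holds for the boundary $\hstar$-polynomials of all lattice $d$-polytopes is a linear consequence of palindromicity, $a_0\le a_1$, and Theorem~{\rm\ref{thm:main}(a)}. For $d\ge32000$ this is false.
\end{thm}

We have not optimized the second bound, and we leave the dimensions in between open. For the pair $(a(z),b(z))$, Stapledon~\cite[Figure~3]{stapledonadditive} conjectured that his list in dimension $7$ is completed by two more inequalities. Neither of them holds.

\begin{thm}\label{thm:counter}
There is a lattice $7$-polytope with an interior lattice point that violates both
\[
\tfrac12a_1+b_0+b_1\le\tfrac12a_2+b_2+b_3\qquad\text{and}\qquad
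\tfrac14a_1+\tfrac14a_2+b_0+b_1\le\tfrac12a_3+b_2+b_3\,.
\]
\end{thm}

Section~\ref{sec:algebra} constructs the algebra, and Section~\ref{sec:mainproof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:lbt}. In Section~\ref{sec:nonspanning} we prove Theorem~\ref{thm:hstar}. Section~\ref{sec:examples} contains examples, among them the polytope of Theorem~\ref{thm:counter}, and Section~\ref{sec:balanced} is devoted to Theorem~\ref{thm:complete}.

\section{The Algebra of a Half-open Triangulation}\label{sec:algebra}

We first recall the construction behind Theorem~\ref{thm:known}. It is the one in~\cite{bajobeck}, except that we use a shelling to decide which faces to remove.

\begin{con}\label{con:tiling}
Let $M$ be the set of lattice points in the cone over $P\times\{1\}\subset\R^{d+1}$, and write $\hgt(\m)$ for the \emph{height} (the last coordinate) of $\m\in M$. Fix $\x\in M$ of height $\ell$ in the interior of the cone. By the minimality of $\ell$, the vector $\x$ is primitive.

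Let $T$ be a pulling triangulation of $\partial P$ on the vertices of $P$. We identify each vertex with the point $\bv\in M$ of height $q$ on the corresponding ray, and each face with its vertex set. Faces with $d$ vertices are \emph{facets}, and faces with $d-1$ vertices are \emph{ridges}. Since $T$ is isomorphic to the boundary complex of a simplicial polytope, it has a shelling $\sigma_1,\dots,\sigma_n$, which may start at any facet~\cite{bruggessermani}. Thus there are sets $R_k\subseteq\sigma_k$ such that a face of $\sigma_k$ lies in no earlier facet if and only if it contains $R_k$.

Every $\m\in M$ has a unique expression
\[
\m=\mu(\m)\,\x+\sum_{\bv}\lambda_\bv(\m)\,\bv
\]
with nonnegative coefficients such that $\supp(\m):=\{\bv:\lambda_\bv(\m)>0\}$ is a face of $T$. The point $\m$ lies on the boundary of the cone if and only if $\mu(\m)=0$. The sets
\[
M_k:=\{\m\in M: R_k\subseteq\supp(\m)\subseteq\sigma_k\}
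\]
partition $M$. Each point of $M_k$ is uniquely the sum of a nonnegative integral combination of $\sigma_k\cup\{\x\}$ and a point of
\[
\Pi_k:=\{\m\in M_k:\ \mu(\m)<1,\ \ \lambda_\bv(\m)\le1\text{ for }\bv\in R_k,\ \ \lambda_\bv(\m)<1\text{ for }\bv\notin R_k\}\,.
\]
Put $\Pi:=\Pi_1\cup\dots\cup\Pi_n$. Since $c(z)=(1-z^\ell)(1-z^q)^d\Ehr_P(z)$, we obtain
\begin{equation}\label{eq:abpoints}
a(z)=\sum_{\m\in\Pi,\ \mu(\m)=0}z^{\hgt(\m)}\qquad\text{and}\qquad
z^\ell\,b(z)=\sum_{\m\in\Pi,\ \mu(\m)>0}z^{\hgt(\m)}.
\end{equation}
\end{con}

Next we attach to each point of $M$ a tuple of algebraic functions, one for each facet.

\begin{con}\label{con:algebra}
Take an indeterminate $t_0$, a vector $\bt$ of $d$ indeterminates, and a vector $\p_\bv$ of $d$ indeterminates for each vertex $\bv$. Let $\Bbbk$ be the field generated over $\CC$ by the entries of the $\p_\bv$, and let $K:=\Bbbk(t_0,\bt)$. For a facet $\sigma$, define linear forms $y_{\sigma,\bv}\in\Bbbk[\bt]$ by
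\[
\bt=\sum_{\bv\in\sigma}y_{\sigma,\bv}\,\p_\bv\,.
\]
Let $D_\sigma$ be the determinant with columns $\p_\bv$, $\bv\in\sigma$. For a ridge $\tau$, let $D_\tau$ be the determinant with columns $\bt$ and $\p_\bv$, $\bv\in\tau$. By Cramer's rule, $y_{\sigma,\bv}=\pm D_{\sigma\setminus\bv}/D_\sigma$. We choose the sign of $D_\sigma$ so that it becomes positive when each $\p_\bv$ is specialized to the image of $\bv$ in $\R^{d+1}/\R\x\cong\R^d$. If $\sigma=\tau\cup\{\bv\}$ and $\sigma'=\tau\cup\{\bv'\}$ are the two facets containing a ridge $\tau$, then the images of $\bv$ and $\bv'$ lie on opposite sides of the hyperplane spanned by the image of $\tau$. Hence
\begin{equation}\label{eq:sign}
D_\sigma\,y_{\sigma,\bv}=-D_{\sigma'}\,y_{\sigma',\bv'}=\pm D_\tau\,.
\end{equation}

Let $N$ be a common denominator of all numbers $\mu(\m)$ and $\lambda_\bv(\m)$. The polynomials $t_0$, $D_\sigma$, $D_\tau$ are irreducible and pairwise nonproportional. Let $E$ be the field obtained from $K$ by adjoining an $N$th root of each of them. By Kummer theory, $E/K$ is an abelian Galois extension, and the monomials in these roots with exponents in $\{0,\dots,N-1\}$ form a basis of it. We call them \emph{basic monomials}.

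Fix an $N$th root in $E$ of $t_0$ and of each $y_{\sigma,\bv}$, and use these to define fractional powers. For $\m\in M$, define $X^\m\in E^n$, with coordinates indexed by the facets, by
\[
X^\m_\sigma:=\begin{cases}
t_0^{\mu(\m)}\prod_{\bv\in\sigma}y_{\sigma,\bv}^{\lambda_\bv(\m)}&\text{if }\supp(\m)\subseteq\sigma,\\
0&\text{otherwise.}
\end{cases}
\]
In the first case, $X^\m_\sigma$ is a nonzero $K$-multiple of a basic monomial. The exponents of $t_0$ and of the $D_{\sigma\setminus\bv}$ in this monomial determine $\mu(\m)$ and all $\lambda_\bv(\m)$ modulo $1$.

We multiply coordinatewise and embed $K$ diagonally in $E^n$. Then $X^\m X^{\m'}=X^{\m+\m'}$ if $\supp(\m)\cup\supp(\m')$ is a face of $T$, and in this case $\mu(\m+\m')=\mu(\m)+\mu(\m')$. Otherwise $X^\m X^{\m'}=0$. So the $K$-span $L$ of the $X^\m$ is a finite-dimensional reduced commutative $K$-algebra, in which
\begin{equation}\label{eq:relations}
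X^{\bm 0}=1\,,\qquad X^\x=t_0\,,\qquad\sum_\bv X^\bv\,\p_\bv=\bt\,.
\end{equation}
\end{con}

The following lemma adapts the shelling basis of Kind and Kleinschmidt~\cite{kk}.

\begin{lem}\label{lem:basis}
The $X^\m$ with $\m\in\Pi$ form a basis of $L$. For any $\m\in M$, the expansion of $X^\m$ involves only points $\m'\in\Pi$ with
\[
\mu(\m')=\mu(\m)-\lfloor\mu(\m)\rfloor\qquad\text{and}\qquad\hgt(\m')\le\hgt(\m)-\ell\,\lfloor\mu(\m)\rfloor\,.
\]
\end{lem}

\begin{proof}
Suppose there is a nontrivial linear relation, and let $k$ be minimal such that a point of $\Pi_k$ occurs in it. In the coordinate $\sigma_k$, the points of $\Pi_{k'}$ with $k'>k$ contribute zero, because $R_{k'}\not\subseteq\sigma_k$. The points of $\Pi_k$ contribute nonzero multiples of distinct basic monomials. This is a contradiction.

To expand $X^\m$ we may assume $\mu(\m)<1$, since $X^{\m+\x}=t_0X^\m$. Say $\m\in M_k$. We use induction on $\hgt(\m)$ and, for fixed height, downward induction on $k$. If $\m\notin\Pi_k$, then $\m=\m_1+\bv$ with $\m_1\in M_k$ and $\bv\in\sigma_k$. Writing the last equation of \eqref{eq:relations} in the basis $\{\p_\bw:\bw\in\sigma_k\}$ gives $X^\bv=y_{\sigma_k,\bv}+\sum_{\bw\notin\sigma_k}\gamma_\bw X^\bw$ with $\gamma_\bw\in\Bbbk$. Therefore
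\[
X^\m=y_{\sigma_k,\bv}\,X^{\m_1}+\sum_{\bw\notin\sigma_k}\gamma_\bw\,X^{\m_1}X^\bw.
\]
The point $\m_1$ has smaller height than $\m$. Each nonzero product $X^{\m_1}X^\bw$ equals $X^{\m_1+\bw}$. The point $\m_1+\bw$ has the same height as $\m$, and its support contains $R_k\cup\{\bw\}$, so it lies in some $M_{k'}$ with $k'>k$. All these points have the same value of $\mu$, and the induction hypothesis applies to them.
\end{proof}

For subspaces $U$ and $V$ of an algebra, let $UV$ be the span of all products $uv$ with $u\in U$ and $v\in V$. Define
\begin{align*}
A_i&:=\operatorname{span}_K\{X^\m:\m\in\Pi,\ \mu(\m)=0,\ \hgt(\m)\le i\}\,,\\
B_i&:=\operatorname{span}_K\{X^\m:\m\in\Pi,\ \mu(\m)>0,\ \hgt(\m)\le i+\ell\}\,,
\end{align*}
and $B:=\bigcup_iB_i$. Note that $A_0=K$, that $A_i\cap B=0$, and that $B_i=0$ for $i<0$. By \eqref{eq:abpoints} and Lemma~\ref{lem:basis},
\begin{equation}\label{eq:dims}
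\dim A_i=a_0+\dots+a_i\,,\qquad\dim B_i=b_0+\dots+b_i\,,
\end{equation}
and
\begin{equation}\label{eq:products}
A_iA_j\subseteq A_{i+j}\,,\qquad A_iB_j\subseteq B_{i+j}\,,\qquad B_iB_j\subseteq A_{i+j+\ell}+B_{i+j+\ell}\,.
\end{equation}
For the last inclusion, observe that a nonzero product of generators is some $X^\m$ with $0<\mu(\m)<2$ and $\hgt(\m)\le i+j+2\ell$. It lies in $A_{i+j+\ell}$ if $\mu(\m)=1$, and in $B_{i+j+\ell}$ otherwise.

\section{A Proof of Theorem~\ref{thm:main} via Products of Subspaces}\label{sec:mainproof}

Linear analogues of addition theorems go back to Hou, Leung, and Xiang~\cite{hlx}; see \cite{becklecouvey,eliahoulecouvey,mirandolazemor} for versions close to the one we need, and \cite{towers} for a recent application to Hilbert functions of finite point sets. We include the standard proof by Dyson's transform. Subalgebras always contain $1$.

\begin{lem}\label{lem:ks}
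Let $U,V,W$ be subspaces of a finite-dimensional commutative algebra over an infinite field $K$, with $1\in U\cap V$ and $UV\subseteq W$. If $W$ contains no subalgebra other than $K$, then
\[
\dim U+\dim V-1\le\dim W.
\]
\end{lem}

\begin{proof}
We use induction on $\dim V$. Since $U\subseteq W$, the case $V=K$ is clear. If $V\ne K$, then $UV\not\subseteq U$, as otherwise $U$ would contain the subalgebra generated by $V$. The space $U$ is spanned by units, because for each $u\in U$ the element $u-\gamma\in U$ is a unit for all but finitely many $\gamma\in K$. So there is a unit $e\in U$ with $eV\not\subseteq U$. Put $U':=U+eV$ and $V':=V\cap e^{-1}U$. Then $1\in U'\cap V'$ and $U'V'\subseteq UV$. Moreover, $\dim U'+\dim V'=\dim U+\dim V$ and $\dim V'<\dim V$, so the induction hypothesis applies.
\end{proof}

The next proposition is the heart of the argument. It is here that the simplices of $T$ interact.

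\begin{prop}\label{prop:nosub}
The space $A_{qd-1}+B$ contains no subalgebra of $L$ other than $K$.
\end{prop}

\begin{proof}
Let $\pi:E\to K$ extract the coefficient of the basic monomial $1$. We define a $K$-linear map $\rho:L\to K$, a variant of Brion's functional on piecewise polynomials~\cite{brion}, by
\[
\rho(f):=\sum_\sigma\frac{\pi(f_\sigma)}{D_\sigma\prod_{\bv\in\sigma}y_{\sigma,\bv}}\,.
\]

We first claim that $\rho$ vanishes on $A_{qd-1}+B$. Let $X^\m$ be one of the generators of this space. If $\mu(\m)$ or some $\lambda_\bv(\m)$ is not an integer, then $\pi(X^\m_\sigma)=0$ for all $\sigma$. Otherwise $\mu(\m)=0$, and each nonzero $X^\m_\sigma$ is a form in $\Bbbk[\bt]$ of degree $\hgt(\m)/q<d$. So $\rho(X^\m)$ is a rational function of $\bt$ that is homogeneous of negative degree, with at most simple poles along the distinct hyperplanes $D_\tau=0$. Only the two facets $\sigma=\tau\cup\{\bv\}$ and $\sigma'=\tau\cup\{\bv'\}$ contribute to the pole along $D_\tau=0$. On this hyperplane, $y_{\sigma,\bv}=y_{\sigma',\bv'}=0$ and $y_{\sigma,\bw}=y_{\sigma',\bw}$ for $\bw\in\tau$, and hence also $X^\m_\sigma=X^\m_{\sigma'}$. By \eqref{eq:sign}, the two poles cancel. Thus $\rho(X^\m)$ is a polynomial that is homogeneous of negative degree, i.e., zero.

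Now let $F\subseteq A_{qd-1}+B$ be a subalgebra. An idempotent $e\in F$ is the indicator vector of a set of facets. If $e\ne0,1$, then some ridge $\tau$ lies in exactly one facet of this set, because the dual graph of $T$ is connected. Then $\rho(e)$ has a pole along $D_\tau=0$, contradicting $\rho(e)=0$. So the reduced finite-dimensional algebra $F$ has no nontrivial idempotents, which means that it is a field.

Let $L_\sigma\subseteq E$ be the image of $L$ under the projection to the coordinate $\sigma$. It is a subfield of $E$ spanned by basic monomials, and it is normal over $K$ because $E/K$ is abelian. The minimal polynomial over $K$ of an element $f\in F$ is irreducible and has the root $f_\sigma$ in $L_\sigma$. Hence all its roots lie in $\bigcap_\sigma L_\sigma$, and it remains to show that this intersection is $K$.

The intersection is spanned by the basic monomials common to all $L_\sigma$. Such a monomial is proportional to $X^\m_{\sigma_1}$ for some $\m\in M_1$. If $d\ge2$, then for each ridge $\tau$ some facet does not contain $\tau$, so the monomial involves no $D_\tau$. If $d=1$, then it does not involve $D_{\sigma_1}$, because it lies in $L_{\sigma_2}$. In both cases all $\lambda_\bv(\m)$ are integers. Then $\mu(\m)\,\x$ is a lattice point, and $\mu(\m)$ is an integer because $\x$ is primitive. So the monomial equals $1$.
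\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:ks} to the following subspaces of $L$:
\[
\begin{array}{c|lll}
& U & V & W\\ \hline
\text{(a)} & A_i & A_j & A_{i+j}\\
\text{(b)} & A_0+B_i\quad & A_{i+j+\ell}+B_j\quad & A_{i+j+\ell}+B_{j+2i+\ell}\\
\text{(c)} & A_i+B_{i-\ell}\quad & A_j+B_{j-\ell} & A_{i+j}+B_{i+j-\ell}
\end{array}
\]
In each row, $1\in U\cap V$, and $UV\subseteq W$ by \eqref{eq:products}. The assumption on $i+j$ gives $W\subseteq A_{qd-1}+B$, so Proposition~\ref{prop:nosub} supplies the remaining hypothesis. By \eqref{eq:dims} and $a_0=c_0=1$, the conclusion $\dim U-1\le\dim W-\dim V$ is the stated inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lbt}]
The inequalities in (1) are the case $i=1$ of (a) and (c). The number $a_1$ equals $|\partial P\cap\Z^d|$ if $q>1$, and $|\partial P\cap\Z^d|-d\ge1$ if $q=1$. Together with $a_0=a_{qd}=1$, this gives positivity.

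By the minimality of $\ell$, every interior point of $M$ of height $\ell$ other than $\x$ lies in $\Pi$. So $b_0=I-1$, and (2) is the case $i=0$ of (b).

For $q=1$, adding $b_0$ to the sums $b_{j+1}+\dots+b_{j+\ell}$ for the multiples $j$ of $\ell$ with $0\le j<d-\ell$ gives $b(1)\ge\lceil d/\ell\rceil(I-1)$. Now (3) follows from $b(1)=c(1)-a(1)=\ell\,d!\,k_d-2\,(d-1)!\,k_{d-1}$; see \cite[Section~4]{bajobeck} for these evaluations.
\end{proof}

\begin{rmk}\label{rmk:stapledon}
The inequalities of \cite[Theorem~1.5]{stapledonadditive} have the form
\[
\Bigl(\,\sum_{k=0}^{r+r'}\gamma_k-r\Bigr)a_1+\sum_{k=0}^ra_{k+2}\ \le\ a_{r'+3}+\sum_{k=0}^{r+r'}\gamma_k\,a_{r'+4+k}\,,
\]
where $q=1$, $0\le r\le r'$, $d\ge2r'+r+7$, and the $\gamma_k$ are certain nonnegative numbers with $\gamma_0,\dots,\gamma_r\ge1$. Each of them is the sum of the case $(i,j)=(r+2,r'+2)$ of Theorem~\ref{thm:main}(a) and nonnegative multiples of the inequalities $a_1\le a_{r'+4+k}$.
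\end{rmk}

\section{Non-spanning Polytopes}\label{sec:nonspanning}

To treat $\hstar_P(z)$ itself, we apply Lemma~\ref{lem:ks} to the fraction field of the Ehrhart ring. The role of Proposition~\ref{prop:nosub} is played by an incidence variety, of the kind used to prove double transitivity in the uniform position principle~\cite{harris}.

\begin{proof}[Proof of Theorem~\ref{thm:hstar}]
Let $S\subset M$ be the set of points of height $q$, and let $\Gamma\subseteq\Z^{d+1}$ be the group it generates. In this proof, $\Bbbk$ is the field generated over $\CC$ by indeterminates $p_{k,\bv}$ for $0\le k\le d$ and $\bv\in S$, and $R:=\Bbbk[M]$ is the semigroup algebra, with monomials $Y^\m$ graded by height. The ring $R$ is finite over its subalgebra generated by the $Y^\bv$, $\bv\in S$. Hence the generic forms $\theta_k:=\sum_{\bv\in S}p_{k,\bv}Y^\bv$ are a homogeneous system of parameters.

By Hochster's theorem~\cite{hochster}, $R$ is Cohen--Macaulay. So it is free over $\Bbbk[\theta_0,\dots,\theta_d]$, and $\hstar_P(z)$ enumerates the degrees in a homogeneous basis. The subring $\widetilde R:=\Bbbk[M\cap\Gamma]$ is a graded direct summand of $R$, so we may assume that this basis contains a basis of $\widetilde R$. The latter has an element of degree $q\tilde s$.

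Let $K\subseteq\widetilde L\subseteq L$ be the fraction fields of $\Bbbk[\theta_0,\dots,\theta_d]\subseteq\widetilde R\subseteq R$. Our basis is a $K$-basis of $L$. If $W_i$ is the $K$-span of the elements of $R$ of degree at most $i$, then
\[
\dim W_i=\hstar_0+\dots+\hstar_i\,,\qquad W_iW_j\subseteq W_{i+j}\,,\qquad \widetilde L\not\subseteq W_{q\tilde s-1}\,.
\]
By Lemma~\ref{lem:ks}, it suffices to show that an intermediate field $F$ of $L/K$ with $\widetilde L\not\subseteq F$ equals $K$.

Call a pair of $K$-embeddings $\phi,\psi:L\to\overline K$ \emph{separated} if they differ on $\widetilde L$. Let $Z$ be the complex variety of triples $(\y,\y',p)\in(\CC^\ast)^{d+1}\times(\CC^\ast)^{d+1}\times\CC^{(d+1)|S|}$ such that
\[
(\y^\bv)_{\bv\in S}\ne(\y'^{\,\bv})_{\bv\in S}\qquad\text{and}\qquad\sum_{\bv\in S}p_{k,\bv}\,(\y^\bv-\y'^{\,\bv})=0\quad\text{for }0\le k\le d\,.
\]
It is a vector bundle over a nonempty open subset of a torus, so it is irreducible. Its dimension is $2(d+1)+(d+1)(|S|-1)$, which is the transcendence degree of $K$ over $\CC$. A separated pair gives a $\overline K$-point $(\phi(Y),\psi(Y),p)$ of $Z$ whose coordinates generate a field containing $K$. It is therefore a generic point of $Z$. An element $f\in L$ is a rational function of $Y$ and $p$, and we conclude that $\phi(f)=\psi(f)$ if and only if $f(\y,p)=f(\y',p)$ in $\CC(Z)$. This condition does not depend on the separated pair.

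Since $F\widetilde L$ is a proper separable extension of $F$, some separated pair agrees on $F$. Hence every separated pair does. If a pair is not separated, then both of its members are separated from a common third embedding, because $\widetilde L\ne K$. So all $K$-embeddings of $L$ agree on $F$, and $F=K$.
\end{proof}

\section{Polytopes with One Non-unimodular Facet Cone}\label{sec:examples}

Let $P$ be a simplicial lattice polytope with the origin in its interior, so that $q=\ell=1$. Suppose that the vertices of every facet but one form a basis of $\Z^d$. We apply Construction~\ref{con:tiling} with $\x=(\bm0,1)$ and a shelling that starts at the exceptional facet $\sigma$. For $k>1$, the set $\Pi_k$ is a single boundary point of height $|R_k|$. Let $h_T(z)=\sum_kz^{|R_k|}$ be the $h$-polynomial of $T$. Then \eqref{eq:abpoints} becomes
\begin{equation}\label{eq:onefacet}
a(z)=h_T(z)+\sum_{u\in\Z}z^u\qquad\text{and}\qquad b(z)=\sum_{u\notin\Z}z^{\lfloor u\rfloor},
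\end{equation}
where $u=\sum_\bv\lambda_\bv$ runs, with multiplicity, over the coefficient sums of the nonzero points of $\Z^d$ that are combinations of the vertices of $\sigma$ with coefficients $\lambda_\bv\in[0,1)$.

\begin{exmp}\label{ex:window}
Let $i\ge0$ and $d=4i+2$, and let $P=\conv\{\be_1,\dots,\be_d,-4\be_1-\be_2-\dots-\be_d\}$, a simplex of the kind used in~\cite{payne,stapledonadditive}. The exceptional facet is the one opposite $\be_1$, and the values of $u$ are $\frac d4,\frac{2d}4,\frac{3d}4$. So $b(z)=z^i+z^{3i+1}$. For $j=i$, Theorem~\ref{thm:main}(b) holds with equality, and it fails without its last summand.
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $P=\conv\{\be_1,\dots,\be_7,\bv,\bw\}$, where
\[
\bv=(-1,-1,2,0,0,0,0)\qquad\text{and}\qquad\bw=(0,-4,-1,-1,-1,-1,-1)\,.
\]
The integral linear relations among these nine vectors, in this order, are generated by the rows of
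\[
\mathbf{A}=\begin{pmatrix}1&1&-2&0&0&0&0&1&0\\0&4&1&1&1&1&1&0&1\end{pmatrix}.
\]
Slack variables identify the polar of $P$ with $\{\bm s\in\R^9_{\ge0}:\mathbf{A}\bm s=(1,10)^\top\}$. This set is bounded, so the origin is an interior point of $P$. The vector $(1,10)^\top$ lies strictly between the second and fourth columns of $\mathbf{A}$. Hence the supports of the vertices of the polar are the $18$ pairs with one element in $\{\be_1,\be_2,\bv\}$ and one in $\{\be_3,\dots,\be_7,\bw\}$. The facets of $P$ are the complements of these pairs. So $P$ is simplicial, and
\[
h_T(z)=(1+z+z^2)(1+z+\dots+z^5)\,.
\]
Up to sign, the determinant of a facet is the $2\times2$ minor of $\mathbf{A}$ on the omitted pair. It is $9$ for the pair $\{\be_2,\be_3\}$ and $\pm1$ for the other $17$ pairs. For the exceptional facet we have
\[
-\be_2=\tfrac19(\be_1+\bv)+\tfrac29(\be_4+\be_5+\be_6+\be_7+\bw)\,.
\]
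Thus the values of $u$ are $2\{\frac k9\}+5\{\frac{2k}9\}$ for $k=1,\dots,8$, where braces denote fractional parts. They are
\[
\tfrac43,\ \ \tfrac83,\ \ 4,\ \ \tfrac{16}3,\ \ \tfrac53,\ \ 3,\ \ \tfrac{13}3,\ \ \tfrac{17}3\,.
\]
By \eqref{eq:onefacet},
\[
(a_0,\dots,a_7)=(1,2,3,4,4,3,2,1)\qquad\text{and}\qquad(b_0,\dots,b_6)=(0,2,1,0,1,2,0)\,,
\]
so $\hstar_P(z)$ has coefficients $(1,2,5,5,4,4,4,1)$. The two conjectured inequalities read $3\le\frac52$ and $\frac{13}4\le3$.
\end{proof}

\section{Balanced Inequalities for the Boundary}\label{sec:balanced}

In this section $q=1$. Write $[j,k]:=z^j+z^{j+1}+\dots+z^k$. Let $\Sigma_d$ be the cone of real polynomials $r(z)=r_1z+\dots+r_{d-1}z^{d-1}$ with $r_j=r_{d-j}\ge0$ that are superadditive below $d$. Let $C_d$ be the closed convex cone generated by the polynomials $\hstar_{\partial P}(z)-[0,d]$ for all lattice $d$-polytopes $P$. Theorem~\ref{thm:main}(a) gives $C_d\subseteq\Sigma_d$. By duality of cones, Theorem~\ref{thm:complete} says that $C_d=\Sigma_d$ for $d\le8$ and that $C_d\ne\Sigma_d$ for $d\ge32000$.

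We represent an element $g\in(\R/\Z)^d$ by coordinates $g_k\in[0,1)$ and put $u(g):=\sum_kg_k$. Suppose $G\subset(\R/\Z)^d$ is a finite subgroup on which $u$ is integral. With respect to the lattice $\Z^d+G$, the simplex $P=\conv\{\bm0,\be_1,\dots,\be_d\}$ has $\hstar_P(z)=\sum_{g\in G}z^{u(g)}$. By Ehrhart--Macdonald reciprocity, $(1-z)\,\hstar_{\partial P}(z)=\hstar_P(z)-z^{d+1}\hstar_P(\frac1z)$, and so
\begin{equation}\label{eq:simplex}
\hstar_{\partial P}(z)-[0,d]=\sum_{g\in G\setminus0}\,[u(g),\,d-u(-g)]\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:complete} for $d\le8$]
We write exponents for repeated coordinates. The group generated by $\frac12(1^{2k},0^{d-2k})$ shows that $[k,d-k]\in C_d$ for $1\le k\le\frac d2$. Given $r(z)\in\Sigma_d$, we may subtract $r_1[1,d-1]$ and stay in $\Sigma_d$, so we assume $r_1=0$. The coefficients $r_2,\dots,r_{\lfloor d/2\rfloor}$ are nonnegative, and they satisfy $r_2\le r_3+r_4$ if $d\ge7$. For $d\le3$ nothing remains. For $4\le d\le 8$, the cone defined by these conditions is generated by $[\lfloor\frac d2\rfloor,\lceil\frac d2\rceil]$ and the polynomials below, each of which is \eqref{eq:simplex} for the cyclic group shown.
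\[
\begin{array}[b]{c|l|l}
d&r(z)&\text{generator of }G\\ \hline
6&z^2+z^4&(1^6)/3\\
7&2z^2+z^3+z^4+2z^5&(1^5,4,5)/7\\
8&z^3+z^5&(1^7,2)/3\\
8&z^2+z^4+z^6&(1^8)/4\\
8&z^2+z^3+z^5+z^6&(1^7,3)/5
\end{array}\qedhere
\]
\end{proof}

Stapledon obtained similar descriptions for reflexive polytopes with $d\le7$ \cite[Example~1.22]{stapledonadditive}.

\begin{rmk}
For $d=10$, the new inequality $a_1+a_2+a_3\le a_4+a_5+a_6$ is optimal, in that it defines a facet of the five-dimensional cone $C_{10}$. Indeed, it is tight for the groups generated by $\frac12(1^2,0^8)$, $\frac17(1^9,5)$, $\frac17(1^7,4,5^2)$, and $\frac14(1^9,3)$. Their vectors $(r_1,\dots,r_5)$ are $(1,1,1,1,1)$, $(0,1,1,1,0)$, $(0,0,2,1,0)$, and $(0,0,1,0,1)$, which are linearly independent.
\end{rmk}

In high dimension we separate $C_d$ from a point of $\Sigma_d$ by a second-moment estimate.

\begin{proof}[Proof of Theorem~\ref{thm:complete} for $d\ge32000$]
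Define linear functionals on polynomials of degree at most $d$ by
\[
Q(z^j):=j(d-j)-\frac{d(d-1)}6\,,\qquad
\Phi(z^j):=Q(z^j)-\frac{2d}5+\begin{cases}d^3&\text{if }\min(j,d-j)\le32,\\0&\text{otherwise.}\end{cases}
\]
Let $r(z):=33z^{33}+[34,d-34]+33z^{d-33}$. The sum $r_1+\dots+r_i$ equals $0$ for $i\le32$, equals $i$ for $33\le i\le d-34$, and equals $d-1$ for $i\ge d-33$. Hence $r(z)\in\Sigma_d$. We obtain $r(z)$ from $[1,d-1]$ by moving $64$ monomials, and each move raises $Q$ by at most $33d$. As $Q([1,d-1])=d(d-1)/3$, we get $\Phi(r(z))\le2112\,d-d(d-1)/15<0$. It remains to show that $\Phi\ge0$ on $C_d$.

Let $P$ be a lattice $d$-polytope, and let $T$ now be a regular triangulation of $\partial P$ that uses all its lattice points. For a facet $\sigma$, the coordinates of the lattice points in the span of $\sigma$, taken modulo $1$, form a finite group $G_\sigma\subset(\R/\Z)^d$. For $g\in G_\sigma$ with support $F\subseteq\sigma$, put $\nu_g:=z^{u(g)}h_F(z)/h_F(1)$, where $h_F(z)$ is the $h$-polynomial of the link of $F$. By \cite[Lemmas~2.1 and~2.2]{stapledonadditive}, $h_F(z)$ is palindromic and unimodal of degree $d-|F|$, and $\hstar_{\partial P}(z)$ is the sum of $z^{u(g)}h_F(z)$ over all faces $F$ and all $g$ with support $F$. Since $h_F(1)$ counts the facets containing $F$, this says
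\[
\hstar_{\partial P}(z)-[0,d]=\bigl(h_\emptyset(z)-[0,d]\bigr)+\sum_\sigma\sum_{g\in G_\sigma\setminus0}\nu_g\,.
\]
The coefficients of $\nu_g$ form a symmetric unimodal probability distribution on the integers from $u(g)$ to $d-u(-g)$.

Let $u,u',n\ge0$ be integers with sum $d$. The mean of $Q(z^j)$ over $u\le j\le d-u'$ is
\begin{equation}\label{eq:mean}
uu'+\frac{(u+u')\,n}2+\frac{n(n-1)}6-\frac{d(d-1)}6\ \ge\ \frac{(u+u')\,d}{12}-\frac{(u-u')^2}4\,.
\end{equation}
Consequently $\Phi([u,d-u'])\ge0$ whenever $|u-u'|\le26$: use \eqref{eq:mean} if $u,u'\ge33$, and the term $d^3$ otherwise. A symmetric unimodal nonnegative polynomial is a nonnegative combination of intervals with the same center. So $\Phi$ is nonnegative on $h_\emptyset(z)-[0,d]$, and on $\nu_g$ whenever $g$ has at most $26$ nonzero coordinates.

Fix $G=G_\sigma$. We show that $\sum_{g\ne0}\Phi(\nu_g)\ge0$, regarding the $d$ coordinates as characters $G\to\R/\Z$. Call a character \emph{dominant} if it occurs at least $d-26$ times among them. If the trivial character is dominant, we are done by the previous paragraph. Suppose a character $\chi$ of order $m>d/6$ is dominant. Then a proportion $\lfloor6m/d\rfloor/m\ge3/d$ of the elements $g$ satisfy $0<\chi(g)\le6/d$, and hence $d-u(-g)\le6+26$. The term $d^3$ then contributes at least $3d^2|G|$, which outweighs all negative terms.

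In the remaining cases we use $Q$. By concavity, $Q(\nu_g)$ does not increase if we replace $\nu_g$ by the uniform distribution on the same interval. By \eqref{eq:mean}, we obtain
\[
Q(\nu_g)\ \ge\ \omega(g):=\sum_kg_k(1-g_k)+\sum_{k\ne l}\Bigl(\kappa(g_k,g_l)-\frac16\Bigr),
\]
where the second sum is over ordered pairs, and
\[
\kappa(\alpha,\beta):=\tfrac{\alpha+\beta}2-\alpha\beta\,,\qquad\kappa(\alpha,0)=\kappa(0,\beta):=\tfrac14\,,\qquad\kappa(0,0):=\tfrac16\qquad(0<\alpha,\beta<1).
\]
As $\omega(0)=0$, it suffices to show that the mean of $\omega$ over $G$ is at least $2d/5$. For characters $\chi,\chi'$, let $\delta(\chi,\chi')$ be the mean of $\kappa(\chi,\chi')-\frac16$. If $\chi$ has order $m$, then $\chi(1-\chi)$ has mean $\frac16(1-m^{-2})$, and so $\delta(\chi,\chi)=\frac{m-1}{6m^2}\ge0$.

We claim that $\delta(\chi,\chi')\ge\frac1{54}$ if $\chi\ne\chi'$. If one of the two has order at most $2$, then $\kappa=\frac14$ unless both vanish, so $\delta\ge\frac1{24}$. Otherwise we use
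\[
2\kappa(\alpha,\beta)\ge\alpha(1-\alpha)+\beta(1-\beta)+\|\alpha-\beta\|^2,
\]
where $\|\cdot\|$ is the distance to $\Z$. The first two terms have mean at least $\frac4{27}$ each. If $\chi-\chi'$ has order $m\ge2$, then the third has mean $\frac{m^2-1}{12m^2}$ for odd $m$ and $\frac{m^2+2}{12m^2}$ for even $m$, which is at least $\frac2{27}$. This proves the claim.

If no character is dominant, then at least $27d$ ordered pairs of coordinates are distinct characters, and the mean of $\omega$ is at least $d/2$. If a character of order $2\le m\le d/6$ is dominant, then the mean is at least $\frac{(d-27)^2}{12m}\ge\frac{(d-27)^2}{2d}\ge\frac{2d}5$.
\end{proof}

\end{document}
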